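\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\seq{\subseteq}
\def\smd{\mathbin{\triangle}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\br{\mathbf{r}}
\def\bc{\mathbf{c}}
\def\bL{\mathbf{L}}

\title{A counterexample to induced arithmetic removal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a bipartite graph $F$ and a constant $\epsilon>0$ with the following property. For all large $n$, the cyclic group of order $N=2^n$ has a subset $A$ in which bi-induced copies of $F$ have density $O(1/N)$, although every set obtained from $A$ by adding or deleting at most $\epsilon N$ elements contains such a copy. Thus the induced removal lemma, proved by Alon, Fox, and Zhao for abelian groups of bounded exponent, does not extend to general finite groups with any bounds. The same is true with any prime in place of $2$. Our sets have bounded VC-dimension, whereas stable sets satisfy the removal lemma in every finite group.
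\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite bipartite graph with vertex classes $U$ and $V$, which we identify with its adjacency matrix $F\colon U\times V\to\{0,1\}$. A \emph{(bi-induced) copy of $F$} in a subset $A$ of a group $G$ consists of elements $(a_u)_{u\in U}$ and $(b_v)_{v\in V}$ of $G$ such that $a_ub_v\in A$ if and only if $F(u,v)=1$. We call $A$ \emph{$F$-free} if it contains no copy of $F$. When $G$ is finite, $d_F(A)$ denotes the proportion of all choices of $(a_u)$ and $(b_v)$ that are copies of $F$. In \cite{AFZ}, Alon, Fox, and Zhao prove the following removal lemma.

\begin{theorem}[Alon, Fox \& Zhao \cite{AFZ}]\label{thm:AFZ}
For any $r\geq 1$, bipartite graph $F$, and $\epsilon>0$, there is $\delta>0$ with the following property. If $G$ is a finite abelian group of exponent at most $r$ and $A\seq G$ satisfies $d_F(A)<\delta$, then there is an $F$-free set $A'\seq G$ with $|A\smd A'|\leq\epsilon|G|$.
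\end{theorem}

In fact $\delta$ may be taken polynomial in $\epsilon$. The concluding section of \cite{AFZ} proposes the extension of this result to general groups, and there is good evidence for it. The statement for graphs is true \cite{AFKS,AFN}. The non-induced arithmetic removal lemma holds in all finite abelian groups \cite{Green}, and then in all finite groups \cite{KSV}. Over $\F_p^n$, induced removal is known for much more general patterns \cite{BFHHL,FTZ,TZ}. Finally, the main ingredient of Theorem \ref{thm:AFZ}, a regularity lemma for sets of bounded VC-dimension, has been established in arbitrary finite groups \cite{CPTNIP}. We show that the extension is nevertheless false, even for cyclic groups and even if no bound on $\delta$ is required.

\begin{theorem}\label{thm:main}
For any prime $\ell$, there are a bipartite graph $F$ and constants $\epsilon,C>0$ with the following property. Suppose $n\geq C$ and $G$ is a finite group having $\Z/\ell^n\Z$ as a quotient. Then there is $A\seq G$ such that:
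\begin{enumerate}[$(i)$]
\item $d_F(A)\leq C\ell^{-n}$;
\item every $A'\seq G$ with $|A\smd A'|\leq\epsilon|G|$ contains a copy of $F$;
\item the family of translates of $A$ has VC-dimension at most $C$.
\end{enumerate}
\end{theorem}

The matrix $F$ has distinct rows and distinct columns, so its copies are automatically injective on $U$ and on $V$. Note also that $F$-freeness is translation invariant. The failure is therefore unrelated to the special role of the zero element, which has to be set aside in the results of \cite{FTZ,TZ}. As a consequence of Theorem \ref{thm:main}, for abelian groups whose orders involve only finitely many primes, bounded exponent is exactly the right hypothesis in Theorem \ref{thm:AFZ} (see Corollary \ref{cor:class}).

Part $(iii)$ should be compared with the theory of stable sets. A set $A\seq G$ is \emph{$k$-stable} if it contains no copy of the half graph $([k],[k];\leq)$. Generalizing work of Terry and Wolf \cite{TW}, Conant, Pillay, and Terry \cite{CPT} showed that a $k$-stable subset of a finite group is nearly full or nearly empty on \emph{every} coset of some normal subgroup of bounded index. This yields induced removal for stable sets in all finite groups (Proposition \ref{prop:stable}). For sets of bounded VC-dimension, one must allow a small proportion of irregular cosets. Theorem \ref{thm:main} shows that these can be a real obstruction: there may be no way of filling them in without creating a new pattern.

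We deduce Theorem \ref{thm:main} from the following statement about the integers.

\begin{theorem}\label{thm:integers}
For any prime $\ell$, there are a bipartite graph $F$, constants $\epsilon,C_0>0$, and an $F$-free set $B\seq\Z$ such that:
\begin{enumerate}[$(i)$]
\item for every $n$, the function $1_B$ is constant on all but at most $C_0$ of the residue classes modulo $\ell^n$;
\item if $B'\seq\Z$ is periodic and $B\smd B'$ has upper density at most $2\epsilon$, then $B'$ contains a copy of $F$.
\end{enumerate}
\end{theorem}

Our method is analogous to the construction of aperiodic tilings, as in Robinson \cite{Rob}, where local rules force a hierarchy of larger and larger periods. Here the levels of the hierarchy are $\ell$-adic digits. A forbidden pattern cannot refer to a particular generator or scale, so it has to locate its own rows and columns. We arrange this with several functions which read overlapping blocks of digits. Carrying in base $\ell$ then forces any set that imitates the first $j$ digits to imitate the next one too. The induction starts from a self-correction argument of the kind introduced by Blum, Luby, and Rubinfeld \cite{BLR}.

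Section 2 carries this out for a finite list of labelled patterns. In Section 3 we encode the list in a single graph and prove Theorems \ref{thm:main} and \ref{thm:integers}.

\section{Local rules without periodic solutions}

Fix a prime $\ell$ and an integer $w$ which is sufficiently large in terms of $\ell$. Set $P=\ell^w$ and $h=P/\ell$. In this section, implied constants depend only on $\ell$. A \emph{progression} is an arithmetic progression of distinct elements of $\Z/P\Z$. We begin by choosing a function which looks random, except that it recognizes consecutive residues.

\begin{lemma}\label{lem:g}
There is $g\colon\Z/P\Z\to\{0,1\}$ such that the functions $\chi=(-1)^g$ and $\chi_d(y)=\chi(y)\chi(y+d)$ have the following properties.
\begin{enumerate}[$(i)$]
\item If $\psi=\chi$, or $\psi=\chi_d$ with $d\notin\{0,\pm1\}$, then for any progression $X$ and any $r\in\Z$,
\[
\Big|\sum_{y\in X}\psi(y)e^{2\pi i ry/P}\Big|\leq |X|^{1/2}\log P.
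\]
\item $|\sum_y\chi_{d}(y)-P/2|\leq P^{1/2}\log P$ for $d=\pm1$.
\item $|\sum_y\chi(y)\chi(c-y)|\leq P^{1/2}\log P$ for all $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take independent uniform signs $\xi_0,\xi_1,\ldots$, and let $\chi(y)=\xi_{\lfloor y/2\rfloor}$ for $0\leq y<P$. The sums in $(i)$, $(ii)$, and $(iii)$ have means $0$, $\lfloor P/2\rfloor$, and $O(1)$, respectively. Such a sum with $n$ terms depends on at most $2n$ signs, and changing one sign changes it by at most $8$. By the bounded differences inequality \cite{McD}, it deviates from its mean by more than $\frac12 n^{1/2}\log P$ with probability at most $4\exp(-c_0\log^2P)$, where $c_0>0$ is absolute. There are only $O(P^5)$ sums to consider.
\end{proof}

Taking $X=\Z/P\Z$ and using Parseval's identity, we see that for $\psi$ as in $(i)$ and any $\alpha,\beta\colon\Z/P\Z\to\R$,
\begin{equation}\label{eq:rect}
\Big|\sum_{x,y}\alpha(x)\beta(y)\psi(x+y)\Big|\leq P^{1/2}\log P\,\Big(\sum_x\alpha(x)^2\Big)^{1/2}\Big(\sum_y\beta(y)^2\Big)^{1/2}.
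\end{equation}

Every nonzero element of $\Z[1/\ell]$ has a unique expression $P^my$ with $m\in\Z$ and $y\in\Z\setminus P\Z$. Define $L\colon\Z[1/\ell]\to\{0,1\}$ by
\[
L(P^my)=g(y)\quad\text{and}\quad L(0)=0.
\]
Then $L(Px)=L(x)$, and $L$ is constant on every coset of $P^m\Z$ other than $P^m\Z$ itself. The next two lemmas concern matrices of the form $L(a_u+b_v)$, where $a_u,b_v\in\Z[1/\ell]$.

\begin{lemma}\label{lem:EH}
Any $N\times N$ matrix $L(a_u+b_v)$ has a constant submatrix with at least $N/4P$ rows and at least $N/4P$ columns.
\end{lemma}
\begin{proof}
Call a coset of $P^m\Z$ \emph{heavy} if it contains $a_u$ for more than half of the $u$, or contains $-b_v$ for more than half of the $v$. Heavy cosets exist when $m$ is very negative. If they exist for all $m$, then more than half of the rows, or of the columns, are identical, and the claim follows. Otherwise, take a heavy coset with $m$ maximal, and assume by symmetry that it contains more than half of the $a_u$. Some coset $D$ of $P^{m+1}\Z$ then contains at least $N/2P$ of the $a_u$. As $D$ is not heavy, $-b_v\notin D$ for at least $N/2$ of the $v$. Each of these columns is constant on the rows with $a_u\in D$, and half of them share the same constant.
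\end{proof}

\begin{lemma}\label{lem:rigid}
\mbox{}
\begin{enumerate}[$(i)$]
\item Let $i$ and $k$ range over $\Z/P\Z$, and suppose $L(a_i+b_k)=g(i+k)$, with at most $\ell$ exceptions in each row and each column. Then there are $m\in\Z$ and $\tau\in\Z[1/\ell]$ such that, for all $i$ and $k$,
\[
a_i\in\tau+P^m(i+P\Z)\quad\text{and}\quad b_k\in-\tau+P^m(k+P\Z).
\]
\item Let $i$ and $k$ each range over an interval of at least $P$ integers, and let $\lambda$ be prime to $\ell$. Suppose $L(a_i+b_k)=g(\lambda(i+k))$ whenever $h\nmid i+k$. Then the same conclusion holds with $\lambda i$ and $\lambda k$ in place of $i$ and $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(i)$. The matrix is not constant, so there is a largest $m$ such that all $a_i+b_k$ lie in $P^m\Z$. After translating and rescaling, we may assume that the $a_i$ and $b_k$ are integers and that some $a_i+b_k$ is not divisible by $P$. Congruences below are modulo $P$.

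We first claim that the $a_i$ are pairwise incongruent, and likewise the $b_k$. Suppose that two of the $a_i$ are congruent to $r$ (the case of two $b_k$ is symmetric). Put
\[
X=\{i:a_i\equiv r\}\quad\text{and}\quad Y=\{k:b_k\equiv -r\}.
\]
The rows in $X$ agree with one another outside $Y$. By parts $(i)$ and $(ii)$ of Lemma \ref{lem:g}, any two rows differ in at least $P/5$ places. So $|Y|\geq P/5$, and by the same reasoning for columns, $|X|\geq P/5$. Each row outside $X$ is constant on $Y$. Apply \eqref{eq:rect} with $\psi=\chi$ and $\beta=1_Y$, where $\alpha$ records the signs of these constants and vanishes on $X$. Writing $X^c$ for the complement of $X$, we obtain
\[
|X^c|(|Y|-2\ell)\leq P^{1/2}\log P\,(|X^c||Y|)^{1/2}.
\]
Hence $|X^c|=O(\log^2P)$, and similarly $|Y^c|=O(\log^2P)$. A row outside $X$ would now be constant in all but $O(\log^2P)$ places, contradicting the bound on $\sum_y\chi(y)$. So $X^c=\emptyset$, and similarly $Y^c=\emptyset$. This makes every $a_i+b_k$ divisible by $P$, a contradiction which proves the claim.

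It follows that $g(a_i+b_k)=g(i+k)$ with at most $\ell+1$ exceptions in each row and column. Comparing rows $i$ and $i+1$ gives
\[
\sum_y\chi_{a_{i+1}-a_i}(y)=\sum_y\chi_1(y)+O(1),
\]
and so $a_{i+1}-a_i\equiv\pm1$ by Lemma \ref{lem:g}. Since $a_{i+2}\not\equiv a_i$, the sign does not depend on $i$. Thus $a_i\equiv a_0+\sigma i$, and similarly $b_k\equiv b_0+\sigma'k$, for some signs $\sigma,\sigma'$. Row $0$ says that $\chi(k)=\chi(a_0+b_0+\sigma'k)$ for all but $O(1)$ values of $k$. By Lemma \ref{lem:g}$(iii)$ we have $\sigma'=1$, and then the other two parts give $a_0+b_0\equiv0$. Column $0$ shows in the same way that $\sigma=1$.

Part $(ii)$. Apply part $(i)$ to any complete systems of residues chosen from the two intervals, indexed by $\lambda i$ and $\lambda k$. The integer $m$ and the class of $\tau$ modulo $P^{m+1}\Z$ are determined by the chosen rows alone, and also by the chosen columns alone. So they do not depend on either choice.
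\end{proof}

We can now describe the local rules. For $j\in\Z$, define $L_j\colon\Z\to\{0,1\}$ by $L_j(x)=L(\ell^{-j}x)$. This depends only on $j$ modulo $w$. A \emph{system} is a family of functions $f_{\rho,\kappa}\colon\Z\to\{0,1\}$, indexed by $\rho,\kappa\in\Z/w\Z$. Let $\bL$ be the system given by $f_{\rho,\kappa}=L_{\rho+\kappa}$.

A \emph{labelled matrix} is a finite $\{0,1\}$-matrix $M$ in which each row $u$ has a label $\rho(u)\in\Z/w\Z$ and each column $v$ has a label $\kappa(v)\in\Z/w\Z$. It \emph{occurs} in a system if there are integers $a_u$ and $b_v$, called \emph{positions}, such that
\[
M(u,v)=f_{\rho(u),\kappa(v)}(a_u+b_v)\quad\text{for all $u$ and $v$}.
\]
A system is \emph{admissible} if every labelled matrix which has at most $2P^2$ rows and at most $2P^2$ columns, and which occurs in the system, also occurs in $\bL$.

\begin{theorem}\label{thm:aperiodic}
Suppose $(f_{\rho,\kappa})$ is a system of periodic functions, and each $f_{\rho,\kappa}$ differs from $L_{\rho+\kappa}$ on a set of upper density at most $P^{-4}$. Then the system is not admissible.
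\end{theorem}
\begin{proof}
Assume that it is admissible, and let $N$ be a common period. We prove the following statement for every $j\geq0$.
\begin{enumerate}
\item[$(*)_j$] If $\rho+\kappa\equiv j\pmod w$, then there are integers $c$ and $\lambda\equiv1\pmod h$ such that $f_{\rho,\kappa}(c+\ell^jy)=g(\lambda y)$ for all $y\in\Z\setminus h\Z$.
\end{enumerate}
This gives a contradiction. Indeed, write $N=\ell^nN'$ with $\ell\nmid N'$, and take $j\geq n$. The function $y\mapsto f_{\rho,\kappa}(c+\ell^jy)$ has period $N'$, and some multiple of $\lambda N'$ is congruent to $h$ modulo $P$. So $g(y)=g(y+h)$ whenever $h\nmid y$, contrary to Lemma \ref{lem:g}$(i)$.

Fix $j$, $\rho$, and $\kappa$ as in $(*)_j$, and write $f=f_{\rho,\kappa}$.

\medskip
\noindent\emph{Step 1: the case $j<w$.} We show that $c=0$ and $\lambda=1$ work. The set
\[
Z=\{y\in\Z\setminus P\Z:f(\ell^jy)\neq g(y)\}
\]
has period $NP$. Since $L_j(\ell^jy)=g(y)$ for $P\nmid y$, the relative density of $Z$ in each class modulo $P$ is at most $\ell^jP^{-3}<P^{-2}$.

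Fix $y_0\in\Z\setminus P\Z$, and let $k_0$ be its class modulo $P$. For $i,k\in\Z/P\Z$ with $k\neq k_0$, choose $x_i$ in the class $i$ and $z_k$ in the class $k$, independently and uniformly from $[0,NP)$. Put $z_{k_0}=y_0-x_0$. For $(i,k)\neq(0,k_0)$, the sum $x_i+z_k$ is uniformly distributed modulo $NP$ within its class. So we can make these choices with none of those sums in $Z$. The matrix $f(\ell^j(x_i+z_k))$ then agrees with $g(i+k)$, except possibly when $i+k=0$ or $(i,k)=(0,k_0)$. By admissibility it has the form $L(a_i+b_k)$. Lemma \ref{lem:rigid}$(i)$ gives $a_0+b_{k_0}\in P^m(y_0+P\Z)$ for some $m$. Therefore $f(\ell^jy_0)=g(y_0)$.

\medskip
For the remaining steps, assume $j\geq w$ and argue by induction. Let $(c_0,\lambda_0)$ witness $(*)_{j-w}$ for $f$. Let $(c_1,\lambda_1)$ and $(c_2,\lambda_2)$ witness $(*)_{j-1}$ for $f_{\rho,\kappa-1}$ and $f_{\rho-1,\kappa}$, respectively.

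\medskip
\noindent\emph{Step 2: locating the rows and columns.} We claim that there are integers $a_i$ and $b_k$, for $0\leq i,k\leq P$, such that
\begin{equation}\label{eq:located}
f(c_0+\ell^j(i+k))=L(a_i+b_k),\qquad a_i-a_0\equiv i,\quad b_k-b_0\equiv k\pmod h.
\end{equation}
Consider the labelled matrix which occurs in our system with the following rows and columns.
\[
\begin{array}{llll}
 & \text{label} & \text{position} & \text{range}\\ \hline
\text{row }u_x & \rho & \ell^{j-w}x & 0\leq x\leq P^2\\
\text{column }v_x & \kappa & c_0+\ell^{j-w}x & 0\leq x\leq P^2\\
\text{column }v'_x & \kappa-1 & c_1+\ell^{j-1}x & 0\leq x<P\\
\text{row }u'_x & \rho-1 & c_2-c_0+\ell^{j-1}x & 0\leq x<P
\end{array}
\]
It also occurs in $\bL$. Multiplying the positions of that occurrence by $\ell^{-j}$, we obtain elements $a(u),b(v)\in\Z[1/\ell]$ such that the $(u,v)$ entry is $L(a(u)+b(v))$ when the labels add up to $j$, and is $L(\ell a(u)+\ell b(v))$ when they add up to $j-1$. This remains true if we add a constant to all $a(u)$ and subtract it from all $b(v)$, or if we multiply everything by a power of $P$.

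The $(u_x,v_y)$ entry is $g(\lambda_0(x+y))$ whenever $h\nmid x+y$. By Lemma \ref{lem:rigid}$(ii)$, we may therefore normalize so that
\begin{equation}\label{eq:norm}
a(u_x),\,b(v_x)\in\lambda_0x/P+\Z\quad\text{for all }x.
\end{equation}
In particular, $a_i:=a(u_{Pi})$ and $b_k:=b(v_{Pk})$ are integers, and they satisfy the first condition in \eqref{eq:located}.

Since $\ell^{j-w}h=\ell^{j-1}$, the $(u_{hx},v'_y)$ entry is $g(\lambda_1(x+y))$ whenever $h\nmid x+y$. A second application of Lemma \ref{lem:rigid}$(ii)$ gives $m\in\Z$ such that
\[
\ell(a(u_{hx})-a(u_0))\in P^m(\lambda_1x+P\Z)\quad\text{for }0\leq x\leq\ell P.
\]
For $x=1$, the left side lies in $\lambda_0+\ell\Z$ by \eqref{eq:norm}. As $\lambda_0$ and $\lambda_1$ are prime to $\ell$, this forces $m=0$. Taking $x=\ell i$, we get $a_i-a_0\in\lambda_1i+h\Z=i+h\Z$. The same argument with the entries $(u'_y,v_{hx})$ gives $b_k-b_0\in k+h\Z$.

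\medskip
\noindent\emph{Step 3: gaining a digit.} For $0\leq i,k<P$, let $p_i$ and $q_k$ be the classes of $a_{i+1}-a_i$ and $b_{k+1}-b_k$ modulo $P$. Each is one of the $\ell$ classes congruent to $1$ modulo $h$. The left side of the first equation in \eqref{eq:located} depends only on $i+k$, and so $L(a_{i+1}+b_k)=L(a_i+b_{k+1})$. Hence
\begin{equation}\label{eq:hankel}
\chi_{p_i-q_k}(a_i+b_{k+1})=1\quad\text{whenever }h\nmid a_i+b_{k+1}.
\end{equation}
Note that $p_i-q_k$, being a multiple of $h$, is never $\pm1$.

Choose $\lambda$ so that $X=\{i:p_i=\lambda\}$ has at least $P/\ell$ elements. Given $\mu\neq\lambda$, let $Y=\{k:q_k=\mu\}$. For each $k$, exactly $\ell$ values of $i$ have $h\mid a_i+b_{k+1}$. Moreover, each class modulo $P$ contains at most $\ell$ of the $a_i$ with $i\in X$, and at most $\ell$ of the $b_{k+1}$ with $k\in Y$. So \eqref{eq:hankel} and \eqref{eq:rect}, with $\psi=\chi_{\lambda-\mu}$, give
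\[
|Y|(|X|-2\ell)\leq \ell P^{1/2}\log P\,(|X||Y|)^{1/2}.
\]
Thus $q_k=\lambda$ for all but $O(\log^2P)$ values of $k$, and in particular for some $s=\lceil P^{1/2}\rceil\leq h$ consecutive values.

Fix any $i$. As $k$ runs over these $s$ values, $a_i+b_{k+1}$ runs over a progression containing at most one multiple of $h$. By \eqref{eq:hankel}, the sum of $\chi_{p_i-\lambda}$ over this progression is at least $s-2>s^{1/2}\log P$. So $p_i=\lambda$ by Lemma \ref{lem:g}$(i)$. It follows that $a_i+b_0\equiv\lambda i+a_0+b_0\pmod P$ for $0\leq i\leq P$, and hence that
\[
f(c_0+\ell^ji)=g(\lambda i+a_0+b_0)\quad\text{whenever }0\leq i\leq P\text{ and }h\nmid\lambda i+a_0+b_0.
\]

\medskip
\noindent\emph{Step 4: gluing.} For any $z\in\Z$, the pair $(c_0+\ell^jz,\lambda_0)$ also witnesses $(*)_{j-w}$ for $f$. So Steps 2 and 3 provide an affine map $\sigma_z\colon\Z\to\Z/P\Z$, with slope congruent to $1$ modulo $h$, such that
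\[
f(c_0+\ell^jx)=g(\sigma_z(x))\quad\text{whenever }z\leq x\leq z+P\text{ and }h\nmid\sigma_z(x).
\]
The functions $g\circ\sigma_z$ and $g\circ\sigma_{z+1}$ therefore agree on all but at most $2\ell$ classes modulo $P$. The difference $\sigma_{z+1}-\sigma_z$ is constant on each class modulo $\ell$. If the two slopes were different, this difference would take two values which differ by a nonzero multiple of $h$, and one of these values $d$ would lie outside $\{0,\pm1\}$. The sum of $\chi_d$ over a progression of length $h$ would then be at least $h-4\ell$, contradicting Lemma \ref{lem:g}$(i)$. So $\sigma_{z+1}-\sigma_z$ is a constant $d$. Now $\sum_y\chi_d(y)\geq P-4\ell$, which forces $d=0$.

Thus $\sigma_z$ is independent of $z$. It has the form $x\mapsto\lambda(x-x_1)$ for some integer $x_1$, and $(c_0+\ell^jx_1,\lambda)$ witnesses $(*)_j$.
\end{proof}

\begin{remark}
Step 3 is where carrying is used. It compares each row with the next one, and shows that positions which are linear modulo $h$ must be linear modulo $P$. If digits were added without carries, as in $\F_\ell^n$, one could set the new digit equal to zero in every row and column, and the hierarchy could stop there.
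\end{remark}

\section{Proof of the main results}

We keep $\ell$, $w$, $P$, and $L$ as in Section 2. It remains to remove the labels, and to replace a list of forbidden matrices by a single one.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
Let $M_1,\ldots,M_t$ list, up to isomorphism, all labelled matrices with at most $2P^2+w$ rows and at most $2P^2+w$ columns such that:
\begin{itemize}
\item the matrix does not occur in $\bL$;
\item every label appears on some row and on some column;
\item rows with the same label are distinct, and so are columns with the same label.
\end{itemize}
Some $M_i$ occurs in every system that is not admissible. To see this, take a matrix witnessing the failure, add rows and columns with the missing labels, and delete repetitions.

\medskip
\noindent\emph{The graph $F$.} Let $T$ be a large integer. In this proof, asymptotic notation refers to $T\to\infty$ with $\ell$ and $w$ fixed. We construct a matrix $S$ with $T$ row indices and $2T$ column indices. On each side there is one index called $0$, there are \emph{special} indices $(i,\gamma)$ for $1\leq i\leq t$ and $\gamma\in\Z/w\Z$, and the remaining indices are \emph{ordinary}. Fix distinct numbers $\theta_{i,\gamma}\in(\frac14,\frac12)$. Choose the entries of $S$ independently, as follows. An entry with two ordinary indices is $1$ with probability $\frac12$. An entry with one ordinary index and the special index $(i,\gamma)$ is $1$ with probability $\theta_{i,\gamma}$. All other entries are $1$. By Hoeffding's inequality and the union bound, we can fix $S$ with the following properties.
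\begin{enumerate}
\item[(S1)] Any two rows differ in at least $T/20$ ordinary columns, and are both $1$ in at least $T/20$ ordinary columns. The same holds with rows and columns exchanged.
\item[(S2)] The proportion of ones in a row or column is $\frac12+o(1)$ if its index is ordinary, and is $\theta_{i,\gamma}+o(1)$ if its index is $(i,\gamma)$. Row $0$ and column $0$ consist of ones.
\item[(S3)] No submatrix with at least $T/(80w^2P)$ ordinary rows and at least as many ordinary columns is constant.
\end{enumerate}

Now replace the row index $(i,\rho)$ by the rows of $M_i$ with label $\rho$, and replace the column index $(i,\kappa)$ by the columns of $M_i$ with label $\kappa$. Call the resulting sets of rows and columns $U$ and $V$. Every element of $U$ or $V$ still has an index. Let $F(u,v)=M_i(u,v)$ if $u$ and $v$ belong to the same $M_i$. Otherwise, let $F(u,v)$ be the entry of $S$ at the indices of $u$ and $v$. The rows of $F$ are distinct, and so are its columns. Write $u_0$ and $v_0$ for the row and column of index $0$.

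\medskip
\noindent\emph{The set $B$.} We introduce a set $\cR$ of \emph{row codes}. It consists of a \emph{shared} code $\br_\rho$ for each $\rho\in\Z/w\Z$, and a \emph{private} code $\br_{i,u}$ \emph{of type $i$} for each $i\leq t$ and each $u\in U$ not belonging to $M_i$. Define $\br_i\colon U\to\cR$ by letting $\br_i(u)=\br_{\rho(u)}$ if $u$ belongs to $M_i$, and $\br_i(u)=\br_{i,u}$ otherwise. (Thus $\br_i(\cdot)$ always denotes this map, and $\br_\rho$ a shared code.) Define \emph{column codes} $\cC$ and maps $\bc_i\colon V\to\cC$ in the same way. We identify $\cR\sqcup\cC$ with the standard basis of a lattice $\Z^D$.

For each $z\in\Z^D$, define a function $\Lambda_z\colon\Z\to\{0,1\}$ as follows.
\begin{itemize}
\item If $z=\br_\rho+\bc_\kappa$ is a sum of shared codes, then $\Lambda_z=L_{\rho+\kappa}$. We call these $w^2$ vectors \emph{active}.
\item If $z=\br_i(u)+\bc_i(v)$, where $u$ and $v$ do not both belong to $M_i$, then $\Lambda_z$ is the constant $F(u,v)$.
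\item For all other $z$, let $\Lambda_z=0$.
\end{itemize}
The second clause is well defined, because outside of $M_i$ the entries in a row or column of $M_i$ depend only on its label.

Let $Q\geq4^D$ be a power of $\ell$, and let $\phi(z)=\sum_{k=1}^{D}4^{k-1}z_k$. Then $\phi$ is injective modulo $Q$ on $\{-1,0,1,2\}^D$. Set
\[
B=\{\phi(z)+Qx:z\in\cR+\cC,\ x\in\Z,\ \Lambda_z(x)=1\}.
\]
For any $n$, each $L_j$ is constant on all but at most $P$ classes modulo $\ell^n$. So $(i)$ holds with $C_0=Q+w^2P$.

\medskip
\noindent\emph{Verification of $(ii)$.} Choose $\epsilon>0$ with $2Q\epsilon<\min\{P^{-4},(|U||V|)^{-1}\}$. Suppose $B'$ is as in $(ii)$, with period $N$. For $z\in\cR+\cC$, let $\Lambda'_z(x)=1_{B'}(\phi(z)+Qx)$. This function has period $N$, and differs from $\Lambda_z$ on a set of upper density at most $2Q\epsilon$. By Theorem \ref{thm:aperiodic}, the system $(\Lambda'_{\br_\rho+\bc_\kappa})$ is not admissible. So some $M_i$ occurs in it, at positions $a_u$ and $b_v$. For the remaining rows and columns of $F$, choose $a_u$ and $b_v$ independently and uniformly from $[0,N)$. If $u$ and $v$ do not both belong to $M_i$, then $a_u+b_v$ is uniform modulo $N$, and so
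\[
\Lambda'_{\br_i(u)+\bc_i(v)}(a_u+b_v)=F(u,v)
\]
with probability at least $1-2Q\epsilon$. Hence, for some choice, this equation holds for all $u\in U$ and $v\in V$. The integers $\phi(\br_i(u))+Qa_u$ and $\phi(\bc_i(v))+Qb_v$ then form a copy of $F$ in $B'$.

\medskip
\noindent\emph{The set $B$ is $F$-free.} Suppose $(x_u),(y_v)$ is a copy of $F$ in $B$. After translating, we may assume $y_{v_0}=0$. Since column $v_0$ consists of ones, we can write $x_u=\phi(\alpha_u)+Qa_u$ with $\alpha_u\in\cR+\cC$ and $a_u\in\Z$. Since row $u_0$ consists of ones, we can write $y_v=\phi(\beta_v)+Qb_v$ with $\alpha_{u_0}+\beta_v\in\cR+\cC$ and $b_v\in\Z$. Every $\alpha_u+\beta_v$ lies in $\{-1,0,1,2\}^D$, and therefore
\begin{equation}\label{eq:lift}
F(u,v)=\Lambda_{\alpha_u+\beta_v}(a_u+b_v)\quad\text{for all }u\in U,\ v\in V.
\end{equation}
From now on we use only \eqref{eq:lift}. It is unaffected by adding a vector to all $\alpha_u$ and subtracting it from all $\beta_v$.

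\medskip
\noindent\emph{Claim 1. Rows with different indices have different $\alpha_u$, and columns with different indices have different $\beta_v$.}

Suppose $u$ and $u'$ have different indices and $\alpha_u=\alpha_{u'}$ (the argument for columns is the same). By (S1), they differ in at least $T/20$ ordinary columns $v$, and $\alpha_u+\beta_v$ must be active for each of these. So at least $T/(20w^2)$ ordinary columns have the same value $\beta_v=\beta$. Applying the same reasoning to two of those columns, we find at least $T/(20w^2)$ ordinary rows with the same value $\alpha_u=\alpha$, where $\alpha+\beta$ is active. On these rows and columns, $S$ has the form $L_j(a_u+b_v)$ for a single $j$. This contradicts Lemma \ref{lem:EH} and (S3).

\medskip
\noindent\emph{Claim 2. After a translation, there is some $i$ such that $\alpha_u\in\br_i(U)$ and $\beta_v\in\bc_i(V)$ for all $u$ and $v$.}

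Whenever $F(u,v)=1$ we have $\alpha_u+\beta_v\in\cR+\cC$. Translate so that $\alpha_{u_0}=\br\in\cR$ and $\beta_{v_0}=\bc\in\cC$. Suppose $u\neq u_0$, $v\neq v_0$, and $F(u,v)=1$. Write $\alpha_u+\bc=\br'+\bc'$ and $\br+\beta_v=\br''+\bc''$, with $\br',\br''\in\cR$ and $\bc',\bc''\in\cC$. Then
\[
\alpha_u+\beta_v=(\br'+\br''-\br)+(\bc'+\bc''-\bc)
\]
has no negative coordinate, so $\br\in\{\br',\br''\}$ and $\bc\in\{\bc',\bc''\}$. By Claim 1, $\alpha_u\neq\br$ and $\beta_v\neq\bc$. This leaves two alternatives:
\[
\alpha_u\in\cR\ \text{ and }\ \beta_v\in\cC,\qquad\text{or}\qquad
\alpha_u\in\cC+\br-\bc\ \text{ and }\ \beta_v\in\cR+\bc-\br.
\]
They are mutually exclusive at $u$, and also at $v$. By (S1), the graph $F$ is still connected after deleting $u_0$ and $v_0$, so the same alternative holds throughout. In the second case we translate by $\bc-\br$. Thus either all $\alpha_u\in\cR$ and all $\beta_v\in\cC$, or all $\alpha_u\in\cC$ and all $\beta_v\in\cR$.

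By Claim 1, at most $w$ indices on each side receive shared codes. If $z$ is a sum of two private codes of different types, then $\Lambda_z=0$. So adjacent vertices with private codes have codes of the same type. By (S1), any two vertices on the same side have a common neighbor with a private code. Hence all private codes that appear have a single type $i$. Finally, the $\beta_v$ take at least $2T$ distinct values, while $|\br_i(U)|\leq|U|=T+O(1)$. This rules out the second case, and proves the claim.

\medskip
Now fix $u\in U$, and choose $u'\in U$ with $\alpha_u=\br_i(u')$. If $\beta_v=\bc_i(v')$ is a private code, then \eqref{eq:lift} gives $F(u,v)=F(u',v')$. By Claim 1, the map $v\mapsto v'$ restricts to a bijection between two subsets of $V$, each omitting $O(1)$ elements. So the numbers of ones in rows $u$ and $u'$ differ by $O(1)$. If $u$ belongs to $M_i$, then (S2) shows that $u'$ has the same index as $u$, and hence that $\alpha_u=\br_{\rho(u)}$. In the same way, $\beta_v=\bc_{\kappa(v)}$ for every column $v$ of $M_i$. Therefore \eqref{eq:lift} says that $M_i$ occurs in $\bL$, which is a contradiction.
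\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$, $\epsilon$, $C_0$, and $B$ be given by Theorem \ref{thm:integers}, and assume $n$ is large enough that $C_0\ell^{-n}\leq\epsilon$. Let $A_0\seq\Z/\ell^n\Z$ be the image of $B\cap[0,\ell^n)$. Fix a surjective homomorphism $\pi\colon G\to\Z/\ell^n\Z$, and set $A=\pi^{-1}(A_0)$. Call a class modulo $\ell^n$ \emph{irregular} if $1_B$ is not constant on it. There are at most $C_0$ irregular classes.

Part $(i)$. A copy of $F$ in $A_0$ for which no sum $a_u+b_v$ is irregular would lift to a copy in $B$. So $d_F(A)=d_F(A_0)\leq|U||V|C_0\ell^{-n}$.

Part $(ii)$. Suppose $|A\smd A'|\leq\epsilon|G|$. Choose $x\in G$ with $\pi(x)=1$, and let $N$ be its order. If $y\in\ker\pi$ and $k\in\Z/N\Z$ are independent and uniform, then $yx^k$ is uniform in $G$. So there is $y\in\ker\pi$ such that the periodic set $B'=\{k\in\Z:yx^k\in A'\}$ differs from the preimage of $A_0$ in $\Z$ on a set of density at most $\epsilon$. That preimage agrees with $B$ outside the irregular classes. Hence $B\smd B'$ has upper density at most $2\epsilon$, and so $B'$ contains a copy $(a_u),(b_v)$ of $F$. The elements $yx^{a_u}$ and $x^{b_v}$ form a copy of $F$ in $A'$.

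Part $(iii)$. It suffices to consider $A_0$. For integers $0\leq a,b<\ell^n$, the relation $a+b\in A_0$ (read modulo $\ell^n$) is the symmetric difference of the relation $a+b\in B$ and a relation of maximum degree at most $C_0$. The first has VC-dimension bounded in terms of $F$, since $B$ is $F$-free, and the second has VC-dimension at most $C_0$. By the Sauer--Shelah lemma, their symmetric difference has bounded VC-dimension.
\end{proof}

We make two remarks on the result before turning to its consequences.

\begin{remark}
Let $G=\Z/\ell^n\Z$, and consider the bipartite Cayley graph defined by $a+b\in A$. The proof of part $(iii)$ shows that this graph can be rid of all induced copies of $F$ (respecting the two sides) by changing at most $C_0$ edges at each vertex. On the other hand, this cannot be done in a translation invariant way without changing more than $\epsilon|G|^2$ edges. So Szegedy's symmetry preserving removal lemma \cite{Sz} has no induced analog.
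\end{remark}

\begin{remark}
The graph $F$ depends on $\ell$, and we have made no attempt to keep it small. Our construction needs large cyclic quotients of prime power order. In particular, it does not decide whether induced removal holds in the groups $\Z/p\Z$ with $p$ prime, or in nonabelian groups of bounded exponent.
\end{remark}

Say that a class of finite groups \emph{has induced removal} if, for all $F$ and $\epsilon>0$, there is $\delta>0$ such that the conclusion of Theorem \ref{thm:AFZ} holds for every group in the class.

\begin{corollary}\label{cor:class}
Let $\mathcal{G}$ be a class of finite abelian groups, and suppose only finitely many primes divide the orders of its members. Then $\mathcal{G}$ has induced removal if and only if its members have bounded exponent.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{thm:AFZ}. If the exponents are unbounded, then there is a prime $\ell$ such that, for every $n$, some member of $\mathcal{G}$ has $\Z/\ell^n\Z$ as a quotient. Now apply Theorem \ref{thm:main}.
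\end{proof}

Finally, we show that bounded VC-dimension cannot be strengthened to stability in Theorem \ref{thm:main}. We use the following result, which is \cite[Theorem 1.2]{CPT}.

\begin{fact}\label{fact:CPT}
Given $k\geq1$ and $\eta>0$, there is $n=n(k,\eta)$ such that every $k$-stable subset $A$ of a finite group $G$ admits a normal subgroup $H$, of index at most $n$, all of whose cosets $K$ satisfy $\min\{|K\cap A|,|K\setminus A|\}\leq\eta|H|$.
\end{fact}

\begin{proposition}\label{prop:stable}
For any $k\geq1$, bipartite graph $F$, and $\epsilon>0$, there is $\delta>0$ with the following property. If $G$ is any finite group, and $A\seq G$ is $k$-stable with $d_F(A)<\delta$, then there is an $F$-free set $A'\seq G$ with $|A\smd A'|\leq\epsilon|G|$.
\end{proposition}
\begin{proof}
Apply Fact \ref{fact:CPT} with $\eta=\min\{\epsilon,(2|U||V|)^{-1}\}$, and set $\delta=\frac12n^{-|U|-|V|}$. Let $A'$ be the union of the cosets $K$ of $H$ with $|K\setminus A|\leq\eta|H|$. Then $A\smd A'$ has at most $\eta|H|$ elements in each coset, and so $|A\smd A'|\leq\epsilon|G|$. Suppose $(a_u),(b_v)$ is a copy of $F$ in $A'$. Choose $a'_u\in a_uH$ and $b'_v\in b_vH$ independently and uniformly. As $H$ is normal, $a'_ub'_v$ is uniform in $a_ub_vH$. So $(a'_u),(b'_v)$ is a copy of $F$ in $A$ with probability at least $\frac12$. This gives $d_F(A)\geq\delta$, a contradiction.
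\end{proof}

\end{document}
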